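\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wide}{\mathsf{wide}}
\newcommand{\tors}{\mathsf{tors}}
\newcommand{\mods}{\mathsf{mod}}
\newcommand{\Fac}{\mathsf{Fac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\clo}{\mathrm{CLO}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lk}{\mathrm{lk}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
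\newcommand{\R}{\mathbb{R}}

\title{Convex ear decompositions of shard intersection orders and lattices of wide subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06A07, 16G20 (primary), 05E45, 20F55, 52C35 (secondary)}

\begin{document}

\begin{abstract}
Let $L$ be any lattice quotient of the lattice of torsion classes of a $\tau$-tilting finite algebra, or of the poset of regions of a simplicial hyperplane arrangement. We show that every interval in the core label order of $L$ has a convex ear decomposition. This covers all lattices of wide subcategories of $\tau$-tilting finite algebras, and the shard intersection orders of all finite Coxeter groups and of all their lattice congruences. In particular, these posets are doubly Cohen--Macaulay. For a lattice of wide subcategories, the ears are indexed by the $\tau$-tilting modules. Finally, we prove that the $h$-vector of each of these orders is alternatingly increasing, and hence unimodal.
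\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The posets studied in this paper have two origins, one in Coxeter combinatorics and one in the representation theory of finite-dimensional algebras.

The first is Reading's \emph{shard intersection order} \cite{Rea11}. Reading attaches such an order to every simplicial hyperplane arrangement, and more generally to every lattice congruence of its poset of regions. The Cambrian congruences of a finite Coxeter group $W$ produce the noncrossing partition lattice $NC(W)$. He also computes the M\"obius number of the order and matches its chains with the simplices of a pulling triangulation. The construction depends only on the underlying lattice, and in that generality it is called the \emph{core label order} \cite{Rea16,Muh}.

The second is the lattice $\wide(\Lambda)$ of wide subcategories of a $\tau$-tilting finite algebra $\Lambda$. Its maximal chains correspond to the complete $\tau$-exceptional sequences of Buan and Marsh \cite{BM}. Enomoto \cite{Eno} identified it with the core label order of the lattice $\tors(\Lambda)$ of torsion classes. For preprojective algebras of Dynkin type, the two constructions agree \cite{Miz,Tho}.

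The topology of these posets has mostly been studied through edge labelings. EL-labelings were found for $NC(W)$ by Athanasiadis, Brady, and Watt \cite{ABW}, for the shard intersection orders of types A, B, and D by Bancroft \cite{Ban} and Petersen \cite{Pet}, and for representation-directed algebras by Barnard and Hanson \cite{BaH}. In \cite{Han}, which is our starting point, Hanson shows that $\tau$-exceptional sequences give an EL-labeling over preprojective algebras of type A, and asks whether they always do. Over an arbitrary $\tau$-tilting finite algebra, Buan, Hanson, and Marsh \cite{BHM} proved that mutation acts transitively on the complete $\tau$-exceptional sequences.

The lattices $NC(W)$ have further properties which shellability does not explain. Kallipoliti and Kubitzke \cite{KK} proved that they are \emph{doubly} Cohen--Macaulay. Athanasiadis, Douvropoulos, and Kalampogia-Evangelinou \cite{ADK} proved, using the classification of finite Coxeter groups, that their $h$-polynomials are real-rooted and peak in the middle. For geometric lattices and for supersolvable lattices with nonvanishing M\"obius function, double Cohen--Macaulayness and inequalities for the $h$-vector come from a \emph{convex ear decomposition} in the sense of Chari \cite{Cha}; see \cite{NS,Sch,Swa}. The aim of this paper is to construct such a decomposition, by one argument, for all shard intersection orders and all lattices $\wide(\Lambda)$, and for the core label orders of all the associated quotient lattices.

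\subsection{Organization and main results}

An index of notation can be found at the end of the paper.

In Section~\ref{sec:fans}, we recall the core label order $\clo(L)$ of a finite semidistributive lattice $L$ and introduce \emph{shard fans} (Definition~\ref{def:fan}). Lattices of torsion classes of $\tau$-tilting finite algebras and posets of regions of simplicial arrangements have shard fans, and the property passes to lattice quotients (Propositions~\ref{prop:examples} and~\ref{prop:quotient}). The fans of quotients need not be simplicial.

In Section~\ref{sec:cones}, we show that every chain in $\clo(L)$ is represented by a unique \emph{normal} flag of cones (Proposition~\ref{prop:normal}). In Section~\ref{sec:ears}, we sort the chains by the last cone of this flag and prove our first main result.

\begin{theorem}[Theorem~\ref{thm:ears} and Corollary~\ref{cor:2CM}]\label{thm:A}
Let $L$ be a lattice quotient of $\tors(\Lambda)$ for a $\tau$-tilting finite algebra $\Lambda$, or of the poset of regions of a simplicial hyperplane arrangement. Then the order complex of every nonempty open interval of $\clo(L)$ has a convex ear decomposition. In particular, it is doubly Cohen--Macaulay and is homotopy equivalent to a nonempty wedge of spheres of top dimension.
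\end{theorem}

\noindent
To our knowledge, even the Cohen--Macaulay property is new for general lattice quotients, including those of the weak order in type A. For wide subcategories, the ears have the following description.

\begin{theorem}[Theorem~\ref{thm:wide}]\label{thm:B}
Let $\Lambda$ be $\tau$-tilting finite and let $\U \subseteq \W$ be wide subcategories whose ranks differ by $r \geq 2$. The ears of $(\U,\W)$ are indexed by the basic $\tau_\W$-rigid modules $M$ with $\J_\W(M) = \U$. The number of these modules is $(-1)^r\mu(\U,\W)$.
\end{theorem}

A convex ear decomposition controls only the first half of the $h$-vector. In Section~\ref{sec:unimodal}, we control the second half with a pulling triangulation and obtain our last main result.

\begin{theorem}[Theorem~\ref{thm:unimodal}]\label{thm:C}
Let $L$ be as in Theorem~\ref{thm:A}, let $n \geq 2$ be the rank of $\clo(L)$, and let $(h_0,\ldots,h_{n-1})$ be the $h$-vector of the order complex of its proper part. Then
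$$h_0 \leq h_{n-1} \leq h_1 \leq h_{n-2} \leq h_2 \leq \cdots \leq h_{\lfloor n/2\rfloor}.$$
In particular, the $h$-vector is unimodal.
\end{theorem}

\noindent
Our arguments do not produce an edge labeling, and we do not settle the question on EL-labelings asked in \cite{Han}. Conversely, the conclusions of Theorems~\ref{thm:A} and~\ref{thm:C} are not consequences of any form of shellability: both fail for a chain.

\section{Semidistributive lattices and shard fans}\label{sec:fans}

In this section, we describe the class of lattices to which our results apply.

\subsection{The core label order}

Let $L$ be a finite semidistributive lattice. A join-irreducible element $j$ covers a unique element $j_*$, and there is a largest element $\kappa(j)$ which lies above $j_*$ but not above $j$. We use the following standard facts; see \cite{FJN,RST}.
\begin{enumerate}
\item[(L1)] If $c \geq j_*$, then exactly one of $c \geq j$ and $c \leq \kappa(j)$ holds.
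\item[(L2)] For each cover relation $c \lessdot d$ there is a unique join-irreducible $j$ with $j \leq d$ and $c \leq \kappa(j)$, called its \emph{label}. It satisfies $d = c \vee j$ and $j_* \leq c$.
\item[(L3)] The map $\kappa$ is a bijection onto the meet-irreducible elements. Passing to the dual lattice exchanges the roles of $j$ and $\kappa(j)$.
\end{enumerate}
The \emph{upper labels} of $a \in L$ are the labels of the cover relations $a \lessdot d$. If $j \neq k$ are upper labels of $a$, then $a \vee k \not\geq j$, so $a \vee k \leq \kappa(j)$ by (L1). This gives one more fact.
\begin{enumerate}
\item[(L4)] If $U$ is a set of upper labels of $a$, then $a \vee \bigvee U \leq \kappa(j)$ for every upper label $j \notin U$ of $a$.
\end{enumerate}

\begin{definition}\label{def:clo}
For $x \in L$, let $\pop(x)$ be the meet of $x$ and all elements it covers, and let $\Psi(x)$ be the set of labels of cover relations in $[\pop(x),x]$. The \emph{core label order} $\clo(L)$ is the set $\{\Psi(x) \mid x \in L\}$, ordered by inclusion.
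\end{definition}

\subsection{Shard fans}

All fans are finite and polyhedral. We call the maximal cones of a complete fan \emph{chambers} and the cones of codimension one \emph{walls}. After factoring out a subspace, we may always assume that $\{0\}$ is a cone.

\begin{definition}\label{def:fan}
A \emph{shard fan} for a finite semidistributive lattice $L$ is a complete fan $\F$ in $\R^n$, together with an identification of its chambers with the elements of $L$, such that the following hold.
\begin{enumerate}
\item[(S1)] Two chambers share a wall if and only if one covers the other.
\item[(S2)] For each cone $F$, the chambers containing $F$ form an interval $[F^-,F^+]$.
\item[(S3)] For each join-irreducible $j$ there is a nonzero linear form $\alpha_j$ which is nonnegative on every chamber $c \geq j$ and nonpositive on every chamber $c \leq \kappa(j)$.
\end{enumerate}
\end{definition}

This is a variant of Reading's notion of a fan poset \cite{Rea05}. Each wall inherits the label $j$ of its cover relation and spans $\ker \alpha_j$. A wall of a chamber $a$ is an \emph{upper wall} if it corresponds to a cover relation $a \lessdot d$. By (L3), the fan $\F$ is also a shard fan for the dual of $L$, with the forms $-\alpha_j$.

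\begin{proposition}\label{prop:examples}
The following lattices have shard fans.
\begin{enumerate}
\item The lattice $\tors(\Lambda)$ of a $\tau$-tilting finite algebra $\Lambda$.
\item The poset of regions of a simplicial hyperplane arrangement.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The lattice is finite and semidistributive \cite{DIJ,DIRRT}. Take the $g$-vector fan, which is complete by \cite{DIJ}. Its cones correspond to the basic $\tau$-rigid pairs $(M,P)$, and the chamber of a support $\tau$-tilting pair is identified with $\Fac M$. Condition (S1) says that mutations are the cover relations \cite{AIR}. Condition (S2) holds with the interval $[\Fac M,\ {}^\perp(\tau M) \cap P^\perp]$; see \cite{Jas,DIRRT}. The join-irreducible elements are the torsion classes generated by single bricks $B$, and $\kappa$ sends the class of $B$ to ${}^\perp B$ \cite{BTZ}. Let $\alpha$ be the linear form with $\alpha([Q]) = \dim\Hom(Q,B)$ for $Q$ projective. Its value on the $g$-vector of a pair $(N,Q)$ is
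$$\dim\Hom(N,B) - \dim\Hom(B,\tau N) - \dim\Hom(Q,B).$$
If $(N,Q)$ is a summand of a support $\tau$-tilting pair $(M,P)$, this is nonnegative for $B \in \Fac M$ and nonpositive for $B \in M^\perp$. This is (S3).

(2) Take the fan of the arrangement. For semidistributivity, (S1), and (S2), see \cite{BEZ,Rea16}. Cover relations with the same label cross the same shard, and so the same hyperplane \cite[Section~9-7]{Rea16}. Thus the hyperplane $H$ between $j_*$ and $j$ also lies between $\kappa(j)$ and its upper cover. It follows that $H$ separates the base region from every $c \geq j$ and from no $c \leq \kappa(j)$. An equation of $H$ therefore satisfies (S3).
\end{proof}

From now on, we fix a lattice $L$ with a shard fan $\F$ in $\R^n$. For $a \leq b$, let $K[a,b]$ be the union of the chambers in $[a,b]$.

\begin{lemma}\label{lem:convex}
The set $K[a,b]$ is a convex polyhedral cone.
\end{lemma}

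\begin{proof}
Let $K$ be the cone defined by $\alpha_j \geq 0$ for $j \leq a$ and $\alpha_j \leq 0$ for $\kappa(j) \geq b$. It contains $K[a,b]$, so it is the closure of its interior. It thus suffices to show that $K$ misses the interior of each chamber $c \notin [a,b]$.

Whenever $x \not\leq y$, a minimal element $j \leq x$ with $j \not\leq y$ is join-irreducible and has $j_* \leq y$, so that $y \leq \kappa(j)$. If $a \not\leq c$, this gives $j \leq a$ with $\alpha_j < 0$ on the interior of $c$. If $c \not\leq b$, it gives $j$ with $\kappa(j) \geq b$ and $\alpha_j > 0$ on the interior of $c$.
\end{proof}

\subsection{Lattice quotients}

For posets of regions, the fan in the next result is due to Reading \cite{Rea05}.

\begin{proposition}\label{prop:quotient}
Let $\pi: L \rightarrow L'$ be a surjective lattice homomorphism. Then $L'$ has a shard fan.
\end{proposition}

\begin{proof}
Recall that $L'$ is semidistributive, that the fibers of $\pi$ are intervals, and that $\pi$ maps intervals onto intervals; see \cite{FJN,Rea16}. In particular, each cover relation of $L$ is either contracted or sent to a cover relation, and every cover relation of $L'$ arises in this way. For $a \in L'$, let $K_a$ be the union of the chambers in $\pi^{-1}(a)$. By Lemma~\ref{lem:convex}, these sets are convex cones which tile $\R^n$.

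\textbf{Step 1:} Condition (S3). Let $j' \in L'$ be join-irreducible and let $j$ be the least element of its fiber. Then $j$ is join-irreducible and $\pi(j_*) < j'$. If $\pi(c) \geq j'$, then $\pi(c \wedge j) = j'$, so $c \geq j$. If $\pi(c) \leq \kappa(j')$, then $\pi(c \vee j_*) \leq \kappa(j')$. Hence $c \vee j_* \not\geq j$, and $c \leq \kappa(j)$ by (L1). We may therefore take $\alpha_{j'} = \alpha_j$.

By (L4) in $L'$, the forms of the upper labels of any $a \in L'$ take every pattern of nonzero signs. They are thus linearly independent. The same holds for the labels of the lower covers of $a$. Moreover, no form is a negative multiple of another, since all are positive on the interior of the top chamber.

\textbf{Step 2:} Adjacent tiles share a facet. Let $E$ be a facet of $K_a$. Each wall of $\F$ in $E$ leads to a tile $K_b$, where $b \lessdot a$ or $a \lessdot b$. If $j'$ is the label of this cover relation, then the inner normal of $E$ is $\alpha_{j'}$ or $-\alpha_{j'}$, respectively. By Step~1, the normal determines $b$. Thus $E$ lies in a facet of $K_b$, and by symmetry it equals that facet. This proves (S1).

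\textbf{Step 3:} The tiles form a fan. The chambers of $\F$ containing a point $p$ form an interval of $L$. The tiles containing $p$ form its image, which is an interval of $L'$. Any two of them are therefore connected by a sequence of tiles in which consecutive ones share a facet containing $p$. Hence they all have the same smallest face containing $p$. Taking $p \in \relint(K_a \cap K_b)$ shows that $K_a \cap K_b$ is a face of both tiles. So the tiles are the chambers of a fan, and this fan satisfies (S2).
\end{proof}

\section{Cones, shards, and normal flags}\label{sec:cones}

In this section, we describe the elements and chains of $\clo(L)$ in terms of the cones of $\F$.

\subsection{The shards through a cone}

\begin{lemma}\label{lem:upper}
Let $U$ be a set of upper labels of a chamber $a$, and let $F$ be the intersection of $a$ with the corresponding walls.
\begin{enumerate}
\item The forms $\alpha_u$ for $u \in U$ are linearly independent, and $\codim F = |U|$. Near a point of $\relint F$, the chamber $a$ is defined by the inequalities $\alpha_u \leq 0$ for $u \in U$.
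\item We have $F^- = a$ and $F^+ = a \vee \bigvee U$.
\end{enumerate}
Every cone of $\F$ arises in this way from a unique pair $(a,U)$.
\end{lemma}

\begin{proof}
Let $b = a \vee \bigvee U$ and $K = K[a,b]$. By (L4) and (S3), the image of the interior of $K$ under the map $(\alpha_u)_{u \in U}$ meets every open orthant of $\R^U$. The image is convex, so it contains a neighborhood of $0$. Thus the forms are independent, and they all vanish at some interior point $p$ of $K$.

By (L4), every upper cover of $a$ in $[a,b]$ has its label in $U$. Each chamber in $[a,b]$ other than $a$ therefore lies above some $u \in U$. It follows that $a = K \cap \{\alpha_u \leq 0 \text{ for all } u \in U\}$. Hence $p \in \relint F$, and (1) holds. The chambers containing $p$ lie in $[a,b]$. They form an interval which contains $a$ and every $a \vee u$. This proves (2).

Finally, let $F$ be any cone. Every wall of $F^-$ containing $F$ is an upper wall by (S2), and $F$ is the intersection of $F^-$ with these walls. Uniqueness follows from (1) and (2).
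\end{proof}

\begin{definition}\label{def:shard}
The \emph{shard} of a join-irreducible $j$ is $\Sigma_j = K[j,\hat 1] \cap K[\hat 0,\kappa(j)]$. For a cone $F$, let $U(F)$ be the set $U$ of Lemma~\ref{lem:upper}, and let
$$J(F) = \{j \mid F \subseteq \Sigma_j\}, \qquad \Theta(F) = \bigcap_{j \in J(F)} \Sigma_j.$$
\end{definition}

By (S2), we have $j \in J(F)$ if and only if $j \leq F^+$ and $F^- \leq \kappa(j)$. In particular, the walls contained in $\Sigma_j$ are those labeled $j$. The shard is a convex union of cones of $\F$ in the hyperplane $\ker\alpha_j$, so it is the union of these walls. Thus $J(F)$ is the set of labels in $[F^-,F^+]$. Since $U(F) \subseteq J(F)$, Lemma~\ref{lem:upper} gives
\begin{equation}\label{eqn:span}
\operatorname{span} F = \operatorname{span}\Theta(F) = \bigcap_{j \in J(F)} \ker\alpha_j.
\end{equation}

\begin{lemma}\label{lem:local}
Let $F$ be a cone.
\begin{enumerate}
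\item If $j \in J(F)$, then $\alpha_j$ is a nonnegative linear combination of the $\alpha_u$ with $u \in U(F)$.
\item We have $j \in U(F)$ if and only if $\relint F \subseteq \relint \Sigma_j$.
\item Let $F' \subseteq \Theta(F)$ be a cone with $\dim F' = \dim F$. For each $j \in J(F)$, the sets $\relint F$ and $\relint F'$ lie in the relative interior of the same face of $\Sigma_j$. Moreover, $U(F') = U(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p \in \relint F$.

(1) The form $\alpha_j$ vanishes at $p$ and is nonpositive on $F^-$. Apply Lemma~\ref{lem:upper}(1).

(2) The point $p$ lies in $\relint\Sigma_j$ if and only if $K[j,\hat 1]$ and $K[\hat 0,\kappa(j)]$ both contain $p$ and agree near $p$ with the two half-spaces of $\alpha_j$. Equivalently, $j \in J(F)$ and every chamber in $[F^-,F^+]$ is above $j$ or below $\kappa(j)$. This holds for $j \in U(F)$ by (L1). Conversely, suppose it holds. Then $F^- \leq \kappa(j)$ and $F^+ \not\leq \kappa(j)$. By Lemma~\ref{lem:upper}(2), some $F^- \vee u$ with $u \in U(F)$ is not below $\kappa(j)$. It is therefore above $j$, and $j = u$ by (L2).

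(3) By \eqref{eqn:span}, both relative interiors lie in $\relint\Theta(F)$. Since $\Theta(F)$ is a convex subset of $\Sigma_j$, this proves the first claim. Now (2) gives $U(F) \subseteq U(F')$, and both sets have $\codim F$ elements.
\end{proof}

\subsection{Highest cones}

\begin{definition}\label{def:highest}
Let $E \subseteq F$ be cones. We say that $F$ is \emph{highest over} $E$ if every upper wall of $F^-$ which contains $E$ also contains $F$.
\end{definition}

The next lemma is the key to this section. It moves a cone upward without changing the shards through it.

\begin{lemma}\label{lem:move}
Suppose that $E \subseteq F$ and that $F$ is not highest over $E$. Then there is a cone $F' \supseteq E$ with $J(F') = J(F)$ and $(F')^- > F^-$.
\end{lemma}

\begin{proof}
Choose an upper wall of $F^-$ which contains $E$ but not $F$, and let $y$ be its label. Let $G$ be the intersection of $F$ with this wall. Then $E \subseteq G$, and Lemma~\ref{lem:upper} gives $G^- = F^-$ and $U(G) = U(F) \cup \{y\}$. Choose $p \in \relint G$ and a vector $v$ with $\alpha_y(v) = 1$ and $\alpha_u(v) = 0$ for all $u \in U(F)$. Then $p - \varepsilon v \in \relint F$ for small $\varepsilon > 0$. By Lemma~\ref{lem:local}(1), we have $\alpha_k(v) \geq 0$ for all $k \in J(G)$.

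We claim that if $j \in J(G)$ and $\alpha_j(v) = 0$, then $p \pm \varepsilon v \in \Sigma_j$ for small $\varepsilon$. It suffices to show that $v$ lies in the span of each facet of $\Sigma_j$ through $p$. Such a facet is a union of cones of $\F$, so it contains a cone $R \supseteq G$ of codimension two. Write $U(R) = \{r,s\}$. By Lemma~\ref{lem:local}, we have $j \notin \{r,s\}$ and $\alpha_j = \lambda\alpha_r + \lambda'\alpha_s$ with $\lambda,\lambda' \geq 0$.

Suppose that $\lambda' = 0$. Then $\Sigma_j$ and $\Sigma_r$ span the same hyperplane, in which $\Sigma_r$ is a neighborhood of $\relint R$. A wall labeled $j$ which contains $R$ then lies in $\Sigma_r$. This forces $j = r$, a contradiction. Thus $\lambda' > 0$, and likewise $\lambda > 0$. Since $r,s \in J(G)$ and $\alpha_j(v) = 0$, we get $\alpha_r(v) = \alpha_s(v) = 0$. So $v \in \operatorname{span} R$, which proves the claim.

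Let $F' \supseteq G$ be the cone whose relative interior contains $p + \varepsilon v$ for small $\varepsilon > 0$. By the claim,
$$J(F) = \{j \in J(G) \mid \alpha_j(v) = 0\} = J(F').$$
Finally, $(F')^- \geq G^- = F^-$. The inequality is strict because $\alpha_y$ is positive at $p + \varepsilon v$ and nonpositive on $F^-$.
\end{proof}

\begin{proposition}\label{prop:highest}\
\begin{enumerate}
\item Let $E \subseteq F$. There is a unique cone $F' \supseteq E$ which is highest over $E$ and has $U(F') = U(F)$. It satisfies $J(F') = J(F)$ and $(F')^- \geq F^-$.
\item For any two cones, $J(F) = J(F')$ if and only if $U(F) = U(F')$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $J(F) = J(F')$, then $U(F) = U(F')$ by \eqref{eqn:span} and Lemma~\ref{lem:local}(3). Repeated use of Lemma~\ref{lem:move} now gives a cone with all the properties in (1).

For uniqueness, let $F'$ be highest over $E$ and put $x = E^+ \wedge \bigwedge_{u \in U(F')}\kappa(u)$. Then $(F')^- \leq x$. If the inequality were strict, some upper cover of $(F')^-$ would lie below $x$. The corresponding wall would contain $E$, so its label $u$ would lie in $U(F')$. This gives $u \leq x \leq \kappa(u)$, which is impossible. Hence $(F')^- = x$, so $E$ and $U(F')$ determine $F'$.

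The remaining implication of (2) follows from (1) with $E = \{0\}$.
\end{proof}

\begin{corollary}\label{cor:clo}\
\begin{enumerate}
\item We have $\clo(L) = \{J(F) \mid F \in \F\}$.
\item If $J(H) \subseteq J(F)$, then there is a cone $H' \supseteq F$ with $J(H') = J(H)$.
\item On the faces of any one cone, $J$ is an order-reversing embedding.
\end{enumerate}
In particular, $\clo(L)$ is bounded and graded of rank $n$, and $J(F)$ has rank $\codim F$.
\end{corollary}

\begin{proof}
(1) Let $F_x$ be the intersection of a chamber $x$ with all of its lower walls. By the dual of Lemma~\ref{lem:upper}, the interval of $F_x$ is $[\pop(x),x]$. Thus $J(F_x) = \Psi(x)$. By the dual of Proposition~\ref{prop:highest}(1) with $E = \{0\}$, every $J(F)$ equals some $J(F_x)$.

(2) The set $\Theta(H)$ is a convex union of cones. It has dimension $\dim H$ and contains $F$. So $F$ is a face of a cone $H' \subseteq \Theta(H)$ of dimension $\dim H$. Apply Lemma~\ref{lem:local}(3) and Proposition~\ref{prop:highest}(2).

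(3) This follows from \eqref{eqn:span}, since each face of a cone is the intersection of the cone with the span of the face.
\end{proof}

\subsection{Normal flags}

Cones with the same shards have the same neighborhoods. For $g$-vector fans, this is the geometric form of $\tau$-tilting reduction; compare \cite{Jas,STTW}.

\begin{lemma}\label{lem:transport}
Suppose that $J(F) = J(F')$. Then there is an isomorphism $H \mapsto H'$ from the poset of cones containing $F$ to the poset of cones containing $F'$, such that $J(H') = J(H)$. If moreover $F \neq F'$ and $F^- \leq (F')^-$, then $H^- < (H')^-$ for all $H \supseteq F$.
\end{lemma}

\begin{proof}
Choose $p \in \relint F$ and $p' \in \relint F'$. For a polyhedral cone $C$ containing $p$, write $T_pC = \R_{\geq 0}(C - p)$. The cones $T_pH$ with $H \supseteq F$ form a complete fan, and the union of its walls is $\bigcup_{j \in J(F)} T_p\Sigma_j$. By Lemma~\ref{lem:local}(3), we have $T_p\Sigma_j = T_{p'}\Sigma_j$ for all $j \in J(F)$. A complete fan is determined by the union of its walls, so the fans at $p$ and $p'$ coincide. Define $H'$ by $T_{p'}H' = T_pH$. Since $H \subseteq \Sigma_j$ if and only if $j \in J(F)$ and $T_pH \subseteq T_p\Sigma_j$, we have $J(H') = J(H)$.

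In particular, labels of walls are preserved. The upper chamber at a wall labeled $j$ is the one on which $\alpha_j \geq 0$. Hence $c \mapsto c'$ is a label-preserving isomorphism $[F^-,F^+] \rightarrow [(F')^-,(F')^+]$, and it sends $H^-$ to $(H')^-$. Let $A$ be the set of labels along a saturated chain from $F^-$ to $c$. If $F^- \leq (F')^-$, then (L2) gives
$$c = F^- \vee \bigvee A \leq (F')^- \vee \bigvee A = c'.$$
If $c = c'$, then $F$ and $F'$ are faces of one chamber with the same span, so $F = F'$.
\end{proof}

Fix $X < Y$ in $\clo(L)$ and a cone $E$ with $J(E) = Y$. Let $\mathfrak{c} = (Y_1 > \cdots > Y_m)$ be a possibly empty chain in the open interval $(X,Y)$.

\begin{definition}\label{def:normal}
A \emph{lift} of $\mathfrak{c}$ is a flag of cones $E = F_0 \subsetneq F_1 \subsetneq \cdots \subsetneq F_{m+1}$ with $J(F_i) = Y_i$ for $1 \leq i \leq m$ and $J(F_{m+1}) = X$. The lift is \emph{normal} if $F_i$ is highest over $F_{i-1}$ for all $1 \leq i \leq m+1$.
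\end{definition}

\begin{proposition}\label{prop:normal}
The chain $\mathfrak{c}$ has a unique normal lift. Let $H(\mathfrak{c})$ be its last cone. If $H$ is the last cone of any other lift of $\mathfrak{c}$, then $H^- < H(\mathfrak{c})^-$.
\end{proposition}

\begin{proof}
Lifts exist by Corollary~\ref{cor:clo}(2). In a normal lift, each cone is determined by the previous one, by Proposition~\ref{prop:highest}. Now start with any lift. For $i = 1,\ldots,m+1$ in turn, replace $F_i$ by the highest cone over $F_{i-1}$ given by Proposition~\ref{prop:highest}(1), and replace the later cones by their images under Lemma~\ref{lem:transport}. The result is a normal lift. By the same lemma, each step which changes the flag strictly raises the least chamber of its last cone.
\end{proof}

\section{Convex ear decompositions}\label{sec:ears}

In this section, we prove Theorems~\ref{thm:A} and~\ref{thm:B}. We first recall Chari's definition and its consequences.

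\subsection{Background}

\begin{definition}\label{def:ears}
A \emph{convex ear decomposition} of a pure $(d-1)$-dimensional simplicial complex $\Delta$ is a sequence of subcomplexes $\Delta_1,\ldots,\Delta_t$ with union $\Delta$ such that the following hold.
\begin{enumerate}
\item $\Delta_1$ is isomorphic to the boundary complex of a simplicial $d$-polytope.
\item For $k > 1$, the complex $\Delta_k$ is a $(d-1)$-ball, and is isomorphic to a subcomplex of the boundary of a simplicial $d$-polytope.
\item For $k > 1$, we have $\Delta_k \cap (\Delta_1 \cup \cdots \cup \Delta_{k-1}) = \partial\Delta_k$.
\end{enumerate}
\end{definition}

The \emph{$h$-polynomial} of $\Delta$ is $h_\Delta(x) = \sum_i h_ix^i = \sum_{\sigma \in \Delta} x^{|\sigma|}(1-x)^{d-|\sigma|}$. A Cohen--Macaulay complex is \emph{doubly Cohen--Macaulay} if the deletion of any vertex is again Cohen--Macaulay of the same dimension.

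\begin{theorem}\cite{Cha,Swa}\label{thm:CS}
If $\Delta$ has a convex ear decomposition, then it is doubly Cohen--Macaulay, and $h_i \leq h_{d-i}$ for all $i \leq d/2$.
\end{theorem}

We also use the following results on piecewise linear (PL) topology. See \cite{RS} for general background.
\begin{enumerate}
\item[(T1)] If $G$ is a nonempty proper face of a polytope, then the facets not containing $G$ form an initial segment of a shelling of its boundary. Their union is therefore a PL ball \cite[Section~8.2]{Zie}.
\item[(T2)] The order complex of a finite poset collapses onto the order complex of the image of any closure operator \cite{Koz}.
\item[(T3)] If a compact PL manifold collapses onto a subcomplex which is a PL manifold of the same dimension, then the two are PL homeomorphic. This is a case of the uniqueness of regular neighborhoods \cite[Theorem~23]{Whi}.
\end{enumerate}

\subsection{Closed faces}

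Fix a cone $H$. For a face $F$ of $H$, define
$$\cl(F) = H \cap F^-.$$
This is a face of $H$ containing $F$, and $\cl(F)^- = F^-$. If $F \subseteq F' \subseteq H$, then $F^- \leq (F')^- \leq H^-$. The two outer chambers contain $\cl(F)$, so the middle one does as well by (S2). Thus $\cl(F) \subseteq \cl(F')$, and $\cl$ is a closure operator on the faces of $H$. Note that $H$ itself is closed.

For closed faces $F \subsetneq F'$, let $\Delta(F,F')$ be the order complex of the poset of closed faces strictly between them.

\begin{lemma}\label{lem:ball}
Let $F \subsetneq F'$ be faces of $H$ with $F'$ closed, and let $e = \dim F' - \dim F - 1$.
\begin{enumerate}
\item If $F'$ is highest over $F$, then every face in $[F,F']$ is closed. The complex $\Delta(F,F')$ is then the barycentric subdivision of the boundary of an $e$-polytope.
\item If $F$ is closed and $F'$ is not highest over $F$, then $e \geq 1$ and $\Delta(F,F')$ is a PL ball of dimension $e-1$.
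\end{enumerate}
\end{lemma}

\begin{proof}
The interval $[F,F']$ is the face lattice of an $e$-polytope $Q$. Let $G$ be the intersection of the chamber $(F')^-$ with all of its upper walls which contain $F$. By Lemma~\ref{lem:upper}, we have $F \subseteq G \subseteq F'$, and $G = F'$ exactly when $F'$ is highest over $F$. The same lemma shows that for $Z \in [F,F']$,
\begin{equation}\label{eqn:G}
\cl(Z) = F' \iff Z^- = (F')^- \iff Z \supseteq G.
\end{equation}

(1) Here $G = F'$. By \eqref{eqn:G}, each facet $Z$ of $F'$ containing $F$ satisfies $Z \subseteq \cl(Z) \subsetneq F'$, and so is closed. Every face in $[F,F')$ is an intersection of such facets, and an intersection of closed faces is closed.

(2) Here $G \neq F'$. Also $G \neq F$, because $\cl(G) = F'$ and $F$ is closed. So $G$ corresponds to a nonempty proper face of $Q$, and $e \geq 1$. Let $N$ be the poset of faces in $(F,F')$ which do not contain $G$. These are the nonempty faces of the facets of $Q$ not containing $G$. By (T1), the order complex of $N$ is a PL ball of dimension $e-1$. By \eqref{eqn:G}, the operator $\cl$ maps $N$ to itself, and its image is the set of closed faces in $(F,F')$. By (T2), the ball collapses onto $\Delta(F,F')$.

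The link of a vertex $Z$ of $\Delta(F,F')$ is the join $\Delta(F,Z) * \Delta(Z,F')$. By (1) and induction on $e$, each factor is a PL sphere or ball, and the join is a PL sphere or ball of dimension $e-2$. Thus $\Delta(F,F')$ is a PL manifold of dimension $e-1$. It is a ball by (T3).
\end{proof}

\subsection{The decomposition}

\begin{definition}\label{def:positive}
Let $E \subseteq H$ be cones. We say that $H$ is \emph{positive over} $E$ if $H \cap E^- = E$; that is, if $E$ is a closed face of $H$.
\end{definition}

The strategy of building each ear inside a sphere attached to a distinguished ``basis'' goes back to Nyman and Swartz \cite{NS}. Positive cones play the role of their bases with no broken circuit.

\begin{theorem}[Theorem~\ref{thm:A}, part 1]\label{thm:ears}
Let $L$ be a lattice with a shard fan, and let $X < Y$ be elements of $\clo(L)$ whose ranks differ by $r \geq 2$. Choose a cone $E$ with $J(E) = Y$. Then the order complex of $(X,Y)$ has a convex ear decomposition, with one ear for each cone $H$ which is positive over $E$ and has $J(H) = X$.
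\end{theorem}

\begin{proof}
List these cones as $H_1,\ldots,H_t$ in such a way that $H_k^- < H_l^-$ implies $k > l$. By Corollary~\ref{cor:clo}(3), the map $J$ embeds the order complex of all faces strictly between $E$ and $H_k$ into the order complex of $(X,Y)$. The image is the barycentric subdivision of the boundary of an $(r-1)$-polytope, and hence is the boundary complex of a simplicial $(r-1)$-polytope. Let $\Delta_k$ be the image of the subcomplex $\Delta(E,H_k)$, where closures are taken in $H_k$. By Lemma~\ref{lem:ball}, the complex $\Delta_k$ is the whole sphere if $H_k$ is highest over $E$, and is an $(r-2)$-ball otherwise.

Let $\mathfrak{c}$ be a chain in $(X,Y)$. Apply Lemma~\ref{lem:ball}(1) to its normal lift, starting from the last cone. This shows that every cone of the lift, including $E$, is a closed face of $H(\mathfrak{c})$. Thus $H(\mathfrak{c}) = H_l$ for some index $l = l(\mathfrak{c})$, and $\mathfrak{c} \in \Delta_l$. In particular, the $\Delta_k$ cover the order complex.

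Now let $\mathfrak{c} \in \Delta_k$. Then $\mathfrak{c}$ has a unique lift $F_0 \subsetneq \cdots \subsetneq F_{m+1}$ ending in $H_k$, and its link in $\Delta_k$ is
$$\Delta(F_0,F_1) * \cdots * \Delta(F_m,F_{m+1}).$$
By Lemma~\ref{lem:ball}, there are two possibilities.
\begin{itemize}
\item The lift is normal. Then the link is a sphere, so $\mathfrak{c} \notin \partial\Delta_k$. In this case $l(\mathfrak{c}) = k$.
\item The lift is not normal. Then the link is a ball, so $\mathfrak{c} \in \partial\Delta_k$. In this case $l(\mathfrak{c}) < k$ by Proposition~\ref{prop:normal}.
\end{itemize}
Hence $l(\mathfrak{c})$ is the first index of a complex containing $\mathfrak{c}$, and a face of $\Delta_k$ lies in an earlier complex exactly when it lies in $\partial\Delta_k$. This is Definition~\ref{def:ears}(3). The empty chain lies in every $\Delta_k$, so $H_1$ is highest over $E$ and no other $H_k$ is. This gives the two remaining conditions.
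\end{proof}

\begin{corollary}[Theorem~\ref{thm:A}, part 2]\label{cor:2CM}
Let $X < Y$ be elements of $\clo(L)$ whose ranks differ by $r \geq 1$, and let $J(E) = Y$. Let $t$ be the number of cones $H$ which are positive over $E$ and have $J(H) = X$. Then $t \geq 1$ and $\mu(X,Y) = (-1)^r t$. If $r \geq 2$, then the order complex of $(X,Y)$ is doubly Cohen--Macaulay and is homotopy equivalent to a wedge of $t$ spheres of dimension $r-2$.
\end{corollary}

\begin{proof}
Suppose $r = 1$. By Lemma~\ref{lem:ball}, a cone $H \supseteq E$ with $J(H) = X$ is positive over $E$ if and only if it is highest over $E$. Thus $t = 1$ by Proposition~\ref{prop:normal}. Now suppose $r \geq 2$. By Theorem~\ref{thm:ears}, the complex is obtained from an $(r-2)$-sphere by successively attaching $t-1$ cells of dimension $r-2$. Each attaching map is null-homotopic for dimension reasons. This gives the homotopy type, and with it the value of $\mu$. The remaining claim is Theorem~\ref{thm:CS}.
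\end{proof}

Together with Propositions~\ref{prop:examples} and~\ref{prop:quotient}, this proves Theorem~\ref{thm:A}.

\subsection{Wide subcategories}

Let $\Lambda$ be $\tau$-tilting finite. For a $\tau$-rigid pair $(M,P)$, write $\J(M,P) = M^\perp \cap {}^\perp(\tau M) \cap P^\perp$ and $\J(M) = \J(M,0)$. The subcategories $\J(M,P)$ are precisely the wide subcategories, and each is equivalent to the module category of a $\tau$-tilting finite algebra \cite{Jas,DIRRT}. We write $\tau_\W$ and $\J_\W$ for the constructions performed inside a wide subcategory $\W$.

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:wide}
Let $\U \subseteq \W$ be wide subcategories whose ranks differ by $r \geq 2$. Then $(\U,\W)$ has a convex ear decomposition whose ears are indexed by the basic $\tau_\W$-rigid modules $M$ with $\J_\W(M) = \U$. There are $(-1)^r\mu(\U,\W)$ such modules. In particular, the ears of $\wide(\Lambda)$ are indexed by the basic $\tau$-tilting modules.
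\end{theorem}

\begin{proof}
We may assume that $\W = \mods\Lambda$. Let $F$ be the cone of a pair $(M,P)$. By the proof of Proposition~\ref{prop:examples}, the set $J(F)$ corresponds to the bricks $B$ with $B \in {}^\perp(\tau M) \cap P^\perp$ and $\Fac M \subseteq {}^\perp B$. These are the bricks in $\J(M,P)$. Every wide subcategory is generated under extensions by its bricks, so $J(F) \mapsto \J(M,P)$ is an isomorphism $\clo(\tors(\Lambda)) \rightarrow \wide(\Lambda)$. This recovers the isomorphism of \cite{Eno}. Now take $E = \{0\}$. Then $E^-$ is the cone of $(0,\Lambda)$, so the cone of $(M,P)$ is positive over $E$ if and only if $P = 0$. Apply Theorem~\ref{thm:ears} and Corollary~\ref{cor:2CM}.
\end{proof}

\begin{remark}
Let $M$ be a $\tau$-tilting module. A summand $N$ of $M$ is closed when it contains every indecomposable summand of $M$ lying in $\Fac N$. The facets of the ear of $M$ therefore correspond to the orderings $M_1,\ldots,M_n$ of its summands with $M_i \notin \Fac(M_1 \oplus \cdots \oplus M_{i-1})$ for all $i$. Thus, on maximal chains, Proposition~\ref{prop:normal} recovers the parametrization of complete $\tau$-exceptional sequences by such orderings due to Mendoza and Treffinger \cite{MT}.
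\end{remark}

\begin{example}
Let $\Lambda$ be the preprojective algebra of type $A_2$. The proper part of $\wide(\Lambda)$ consists of four points. The first ear belongs to $P_1 \oplus P_2$ and is the $0$-sphere $\{\J(P_1),\J(P_2)\}$. The other $\tau$-tilting modules are $P_i \oplus S_i$ for $i = 1,2$. Since $S_i \in \Fac P_i$, the only closed indecomposable summand is $S_i$, and the ear is the point $\J(S_i)$.
\end{example}

\section{Application: Unimodality of the \texorpdfstring{$h$}{h}-vector}\label{sec:unimodal}

In this section, we prove Theorem~\ref{thm:C}. We continue to fix a lattice $L$ with a shard fan in $\R^n$, and we assume $n \geq 2$. The use of a pulling triangulation to count chains is Reading's idea \cite{Rea11}. We derive the identity we need from Corollary~\ref{cor:2CM}. For the role of the boundary of a ball in inequalities of the kind proved here, see also \cite{Ath}.

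\subsection{The pulling triangulation}

Let $\widehat\Gamma$ be the simplicial complex on the vertex set $L$ whose faces are the sets $\{F_1^-,\ldots,F_m^-\}$ for flags of cones $F_1 \subseteq \cdots \subseteq F_m$. Let $\sigma = \{a_1 < \cdots < a_m\}$ be a face, given by a flag with $F_i^- = a_i$. Replacing $F_i$ by the larger cone $a_i \cap \cdots \cap a_m$ does not change $F_i^-$. It follows that the faces with $m \geq 1$ vertices are in bijection with the flags
\begin{equation}\label{eqn:flags}
F_1 \subsetneq \cdots \subsetneq F_m, \qquad F_m \text{ a chamber}, \qquad F_{i+1} \text{ positive over } F_i \text{ for all } i < m.
\end{equation}
We call $F_1 = a_1 \cap \cdots \cap a_m$ the \emph{carrier} of $\sigma$. Let $\Gamma \subseteq \widehat\Gamma$ be the subcomplex consisting of the empty face and the faces with nonzero carrier.

\begin{lemma}\label{lem:sphere}
The complex $\Gamma$ is a PL sphere of dimension $n-1$.
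\end{lemma}

\begin{proof}
The fan $\F$ induces a PL cell decomposition of the $(n-1)$-sphere. Its dual decomposition has a ball $D_F$ of dimension $\codim F$ for each nonzero cone $F$, and $\partial D_F$ is the union of the $D_H$ with $H \supsetneq F$. Let $\Gamma_F$, respectively $\Gamma_F'$, be the subcomplex of $\Gamma$ generated by the faces whose carrier contains $F$, respectively properly contains $F$. We construct compatible PL homeomorphisms $\Gamma_F \rightarrow D_F$ by induction on $\codim F$.

If $F$ is a chamber, both sides are points. Otherwise, the maps already constructed glue to a PL homeomorphism $\Gamma_F' \rightarrow \partial D_F$. So $\Gamma'_F$ is a PL sphere, and deleting its vertex $F^-$ leaves a PL ball $B$. Every face of $\Gamma_F$ which does not lie in $\Gamma'_F$ contains $F^-$, and $F^-$ can be added to every face of $\Gamma_F$. Thus $\Gamma_F$ is the cone over $B$ with apex $F^-$. This is a PL ball with boundary $\Gamma'_F$, so the homeomorphism extends.
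\end{proof}

Let $h(x) = \sum_{i=0}^{n-1} h_ix^i$ be the $h$-polynomial of the order complex of the proper part of $\clo(L)$. Let $\lk$ be the link in $\Gamma$ of the least element $\hat 0$ of $L$. It is a PL sphere of dimension $n-2$.

\begin{proposition}\label{prop:identity}
We have $h(x) - x^nh(1/x) = (1-x)h_{\lk}(x)$.
\end{proposition}

\begin{proof}
We work in the incidence algebra of $\clo(L)$, with identity $\delta$ and zeta function $\zeta$. Write $[\varphi]$ for the value of a function $\varphi$ on the whole poset. Let $\nu(X,Y) = |\mu(X,Y)|$.

Let $f_m$ be the number of faces of $\Gamma$ with $m$ vertices which lie outside the closed star of $\hat 0$. For any face $\sigma$ of $\Gamma$, the set $\sigma \cup \{\hat 0\}$ is a face of $\widehat\Gamma$. Hence $\sigma$ lies outside the star if and only if its carrier meets the chamber $\hat 0$ only at the origin. This says that the carrier is positive over $\{0\}$. By \eqref{eqn:flags}, the number $f_m$ counts the flags $\{0\} = F_0 \subsetneq \cdots \subsetneq F_m$ ending in a chamber in which each cone is positive over the previous one. Sorting them by the chain $J(F_0) > \cdots > J(F_m)$ and applying Corollary~\ref{cor:2CM} gives $f_m = [(\nu-\delta)^m]$.

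Let $Z(k) = [\zeta^k]$ be the zeta polynomial. The M\"obius function alternates in sign by Corollary~\ref{cor:2CM}, so for $k \geq 0$,
\begin{equation}\label{eqn:negative}
(-1)^nZ(-k) = (-1)^n[\mu^k] = [\nu^k] = \sum_m f_m\binom{k}{m}.
\end{equation}
Expanding $\zeta^k$ in powers of $\zeta - \delta$ gives $\sum_{k \geq 0} Z(k)x^k = xh(x)/(1-x)^{n+1}$. Reciprocity for rational generating functions \cite[Proposition~4.2.3]{Sta} then yields
$$\sum_{k \geq 1}(-1)^nZ(-k)x^k = \frac{x^nh(1/x)}{(1-x)^{n+1}}.$$
Comparing this with \eqref{eqn:negative}, we obtain
$$x^nh(1/x) = \sum_m f_mx^m(1-x)^{n-m} = h_\Gamma(x) - h_{\lk}(x),$$
since the closed star of $\hat 0$ is a cone over $\lk$. By the Dehn--Sommerville relations, $h_\Gamma$ and $h_{\lk}$ are palindromic of degrees $n$ and $n-1$. Hence $h(x) = h_\Gamma(x) - xh_{\lk}(x)$. Subtracting the two equations proves the result.
\end{proof}

\subsection{The inequalities}

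We use the following part of the $g$-theorem for spheres \cite{Adi,PP,KX}: the $h$-vector of a PL sphere of dimension $d-1$ satisfies $h_0 \leq h_1 \leq \cdots \leq h_{\lfloor d/2\rfloor}$.

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:unimodal}
Let $L$ be a lattice with a shard fan in $\R^n$, where $n \geq 2$. Then
$$h_0 \leq h_{n-1} \leq h_1 \leq h_{n-2} \leq h_2 \leq \cdots \leq h_{\lfloor n/2\rfloor}.$$
\end{theorem}

\begin{proof}
Theorems~\ref{thm:ears} and~\ref{thm:CS} give $h_i \leq h_{n-1-i}$ for $0 \leq i \leq (n-1)/2$. For $1 \leq i \leq (n-1)/2$, Proposition~\ref{prop:identity} and the $g$-theorem give
$$h_i - h_{n-i} = h_i(\lk) - h_{i-1}(\lk) \geq 0.$$
Interleaving the two families of inequalities proves the theorem.
\end{proof}

For Cambrian lattices, this locates the peak of the $h$-vector of $NC(W)$ as in \cite{ADK}, but without the classification of finite Coxeter groups. We do not know whether the real-rootedness proved there extends to the posets of Theorem~\ref{thm:C}.

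\begin{example}
Consider the shard intersection order on $\mathfrak{S}_4$, or equivalently the lattice of wide subcategories of the preprojective algebra of type $A_3$. Its proper part has $22$ elements and $34$ maximal chains, so $h = (1,20,13)$. There are $13$ ears, one for each $\tau$-tilting module, or equivalently for each permutation of full support. The link $\lk$ is a cycle on the $10$ remaining nonidentity permutations, so $h_{\lk}(x) = 1 + 8x + x^2$. As predicted, $h_1 - h_2 = 8 - 1$ and $1 \leq 13 \leq 20$.
\end{example}

\section*{Index of Notation}

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Notation & Explanation & Reference\\
\hline
$j_*$, $\kappa(j)$ & lower cover and $\kappa$-image of a join-irreducible & Sec.~\ref{sec:fans}\\
$\pop(x)$, $\Psi(x)$, $\clo(L)$ & core label order & Def.~\ref{def:clo}\\
$F^-$, $F^+$, $\alpha_j$ & data of a shard fan & Def.~\ref{def:fan}\\
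$K[a,b]$ & union of the chambers in $[a,b]$ & Lem.~\ref{lem:convex}\\
$\Sigma_j$, $\Theta(F)$ & shard, shard intersection & Def.~\ref{def:shard}\\
$J(F)$ & labels in $[F^-,F^+]$ & Def.~\ref{def:shard}\\
$U(F)$ & labels of the walls of $F^-$ containing $F$ & Def.~\ref{def:shard}\\
$H(\mathfrak{c})$ & last cone of the normal lift & Prop.~\ref{prop:normal}\\
$\cl$, $\Delta(F,F')$ & closure operator, complex of closed faces & Sec.~\ref{sec:ears}\\
$\J(M)$, $\J_\W(M)$ & $\tau$-perpendicular categories & Sec.~\ref{sec:ears}\\
$\Gamma$, $\lk$ & pulling triangulation, link of $\hat 0$ & Sec.~\ref{sec:unimodal}\\
\hline
\end{tabular}
\end{center}

\end{document}
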